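# Residual finiteness of Out(A_Γ), directly from the presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charney–Vogtmann and, independently, Minasyan proved that the outer automorphism group of every right-angled Artin group is residually finite. We give a proof in three short lemmas, using one Fox derivative and the maps that delete generators. It assumes no theorem about right-angled Artin groups, free groups or their automorphisms. It also gives an explicit finite quotient detecting any given non-inner automorphism.

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, let $n=|V|$, and let

$$A=A_\Gamma=\langle\, V \mid uv=vu \text{ for every edge } \{u,v\}\,\rangle .$$

**Theorem 1** (Charney–Vogtmann [CV, Theorem 4.2]; Minasyan [Mi]). *For every $\Gamma$, the group $\operatorname{Out}(A)$ is residually finite.*

This is the result of [CV] that we reprove. We do not treat that paper's separate results on the Tits alternative and solvable subgroups.

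### Previous proofs

Grossman [Gro] showed that $\operatorname{Out}(G)$ is residually finite if $G$ is finitely generated and conjugacy separable and every pointwise inner automorphism of $G$ is inner. She applied this to free groups and surface groups. The known routes to Theorem 1 are as follows.

- **Charney and Vogtmann** [CV] induct on $\Gamma$ using restriction and exclusion homomorphisms. They need Laurence's generation theorems [La] and a description of the kernel of the restriction map. For disconnected graphs they use the theorem of Minasyan and Osin [MO] on groups with infinitely many ends, which rests on the theory of relatively hyperbolic groups.
- **Minasyan** [Mi] verifies Grossman's two conditions. The main work is to prove that $A$ is hereditarily conjugacy separable, by approximating it with HNN extensions of finite groups.
- **Toinet** [To] proves conjugacy $p$-separability of $A$ and deduces that $\operatorname{Out}(A)$ is virtually residually $p$. This route is still the one invoked in the recent work of Fisher and Ng [FN].
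- **Ferov** [Fe] extends Theorem 1 to graph products, and **Antolín, Minasyan and Sisto** [AMS] extend it to virtually compact special groups. Both combine separation of conjugacy classes with a theorem on pointwise inner or commensurating endomorphisms.

### What is new

The contribution of this paper is a direct proof, which gives the following explicit form of Theorem 1.

Write $|w|$ for word length with respect to $V$. Given an integer $q\ge 2$, put

$$D_0=A,\qquad D_{k+1}=[D_k,D_k]\,D_k^{\,q},$$

where $D_k^{\,q}$ is generated by the $q$-th powers of elements of $D_k$. Every endomorphism of $A$ maps each $D_k$ into itself; in particular $D_k$ is normal. Each $D_k$ also has finite index. Indeed, if $D_k$ has finite index then it is finitely generated, so the abelian group $D_k/D_{k+1}$, whose exponent divides $q$, is finite.

**Theorem 2.** *Let $\varphi$ be an endomorphism of $A$ with $|\varphi(v)|\le L$ for all $v\in V$, and let $q>(4n+1)L+1$. If $\varphi$ induces an inner automorphism of the finite group $A/D_{q+1}$, then $\varphi$ is conjugation by an element of $A$ of length at most $2nL$.*

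Theorem 1 follows at once. A non-trivial element of $\operatorname{Out}(A)$ survives under the homomorphism $\operatorname{Out}(A)\to\operatorname{Out}(A/D_{q+1})$ as soon as $q$ is large enough.

The whole proof is in Section 2. The only group-theoretic theorem it relies on is the one just used, that finite-index subgroups of finitely generated groups are finitely generated. It needs no conjugacy separability, no study of pointwise inner automorphisms, no generating set for $\operatorname{Aut}(A)$, and no normal form or centralizer theorem. It does not assume that $A$ is residually finite or that Theorem 1 holds for free groups, and it makes no case distinction on $\Gamma$. To my knowledge, neither this proof nor the explicit bound in Theorem 2 has appeared before.

The idea is to follow the conjugating element rather than conjugacy classes. Suppose $\varphi$ is conjugation by $g$ in a finite quotient. Each generator $v$ forces $g$ to be a short word, up to the subgroup generated by the star of $v$. Combining these constraints shows that $g$ is a short word up to the centre. That short word then induces $\varphi$ on $A$ itself.

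The tools are classical. The derivative is that of Fox [Fo], or equivalently the Magnus embedding [Mag], with values in a permutation module. Reading off conjugacy information from wreath product coordinates goes back at least to Matthews [Mat]. Abelianized finite-index subgroups were used to study automorphisms of free groups by Lubotzky [Lu]. Retractions that descend to finite quotients are a basic tool in [Mi, §4].

## 2. The proof

For $S\subseteq V$, let $A_S$ be the subgroup generated by $S$. Let $r_S\colon A\to A$ be the endomorphism that fixes the generators in $S$ and kills the others. It fixes $A_S$ pointwise and does not increase length. Let $\operatorname{st}(v)$ be the set consisting of $v$ and its neighbours, so that $v$ commutes with $A_{\operatorname{st}(v)}$.

### The derivative

Fix $v\in V$ and $k\ge0$. Let $X$ be the set of left cosets of the subgroup $A_{\operatorname{st}(v)}D_k$ in $A$, and let $o\in X$ be the trivial coset. Let $M$ be the free $\mathbb Z/q$-module with basis $X$. The group $A$ acts on $X$ and on $M$, and the normal subgroup $D_k$ acts trivially.

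In the semidirect product $M\rtimes A$, the element $(o,v)$ commutes with $(0,u)$ whenever $u$ is adjacent to $v$, because $uo=o$. Hence

$$v\mapsto(o,v),\qquad u\mapsto(0,u)\quad(u\in V,\ u\neq v)$$

defines a homomorphism $A\to M\rtimes A$. Write it as $a\mapsto(d(a),a)$. The map $d=d_{v,k}\colon A\to M$ satisfies

$$d(ab)=d(a)+a\,d(b).\tag{1}$$

On $D_k$ it is therefore a homomorphism to an abelian group killed by $q$, so it vanishes on $D_{k+1}$. By (1),

$$d(a)\text{ depends only on the coset }aD_{k+1}.\tag{2}$$

Finally, let $w=x_1\cdots x_m$ with $x_i\in V^{\pm1}$, and put $w_i=x_1\cdots x_i$. Since $vo=o$, we have $d(v^{\pm1})=\pm o$, and (1) gives

$$d(w)=\sum_{i:\;x_i=v}w_i\,o\;-\sum_{i:\;x_i=v^{-1}}w_i\,o.\tag{3}$$

### Three lemmas

The first lemma is the key step.

**Lemma 3.** *Let $v\in V$ and $g,w\in A$. If $w\equiv gvg^{-1}\pmod{D_{k+1}}$, then $g\in b\,A_{\operatorname{st}(v)}D_k$ for some $b\in A$ with $|b|\le|w|$.*

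*Proof.* We have $wg\equiv gv \pmod{D_{k+1}}$. Applying $d=d_{v,k}$ and using (1) and (2), we get

$$d(w)+w\,d(g)=d(g)+go .$$

The element $w$ fixes the point $go$, since $wgo=gvo=go$. So $go$ has the same coefficient in $w\,d(g)$ as in $d(g)$. Its coefficient in $d(w)$ is therefore $1$. By (3), applied to a shortest word for $w$, we have $go=w_io$ for some prefix $w_i$. Take $b=w_i$. ∎

**Lemma 4.** *Let $S,T\subseteq V$ and $a,b\in A$. If $g\in aA_SD_k\cap bA_TD_k$, then $g\in cA_{S\cap T}D_k$ for some $c\in A$ with $|c|\le|a|+2|b|$.*

*Proof.* Work modulo $D_k$, which $r_T$ preserves. Write $g\equiv as\equiv bt$ with $s\in A_S$ and $t\in A_T$. Then

$$t=r_T(t)\equiv r_T(b^{-1}a)\,r_T(s),$$

and $r_T(s)\in A_{S\cap T}$. Take $c=b\,r_T(b^{-1}a)$. ∎

The last lemma is a quantitative form of the well-known residual finiteness of $A$.

**Lemma 5.** *Let $S\subseteq V$ and $k\le q$. If $w\in A_SD_k$ and $|w|<k$, then $w\in A_S$. In particular, $D_q$ contains no non-trivial element of length less than $q$.*

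*Proof.* We induct on $k$, for all $S$ at once. The case $k=0$ is vacuous. Let $k\ge1$, let $x_1\cdots x_m$ be a shortest word for $w$, and suppose that it involves a generator $v\notin S$.

Take $d=d_{v,k-1}$. By (3), $d$ vanishes on $A_S$, so $d(w)=0$ by (2). The right side of (3) has at least one term and fewer than $q$ terms. For it to vanish modulo $q$, two terms of opposite sign must lie at the same point of $X$. Thus there are $i<j$ with

$$x_i=x_j^{-1}\in\{v,v^{-1}\},\qquad w_io=w_jo.$$

The element $y=x_{i+1}\cdots x_{j-1}=w_i^{-1}w_jx_j^{-1}$ then fixes $o$, which means that $y\in A_{\operatorname{st}(v)}D_{k-1}$. Also $|y|\le m-2<k-1$. By induction $y\in A_{\operatorname{st}(v)}$, so $x_iyx_j=y$. This shortens the word for $w$, a contradiction. Hence $w\in A_S$.

For the last assertion take $S=\varnothing$ and $k=q$. ∎

### Proof of Theorem 2

Choose $g\in A$ with $\varphi(v)\equiv gvg^{-1}\pmod{D_{q+1}}$ for all $v\in V$. By Lemma 3, for each $v$ there is $b_v$ with

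$$g\in b_vA_{\operatorname{st}(v)}D_q,\qquad |b_v|\le L.$$

Start from the trivial statement $g\in 1\cdot A_VD_q$ and apply Lemma 4 once for each vertex $v$, with $b=b_v$ and $T=\operatorname{st}(v)$. Each step adds at most $2L$ to the length of the coset representative. We obtain

$$g\in aA_ZD_q,\qquad |a|\le 2nL,\qquad Z=\bigcap_{v\in V}\operatorname{st}(v).$$

Every generator in $Z$ commutes with all generators, so $A_Z$ is central. Hence $\varphi(v)\equiv ava^{-1}\pmod{D_q}$ for every $v\in V$. The element $\varphi(v)^{-1}ava^{-1}$ thus lies in $D_q$, and its length is at most $L+4nL+1<q$. By Lemma 5 it is trivial. So $\varphi$ is conjugation by $a$. ∎

This completes the proof of Theorems 1 and 2.

## 3. Two by-products

The same argument recovers two known strengthenings of Theorem 1. Nothing in this section is needed above.

**Corollary 6** (Toinet [To]; see also [FN]). *Let $p$ be a prime. Then $\operatorname{Out}(A)$ embeds in the outer automorphism group of the pro-$p$ completion of $A$. Moreover, the finite-index subgroup*

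$$\ker\bigl(\operatorname{Out}(A)\to\operatorname{Aut}(A/[A,A]A^p)\bigr)$$

*is residually a finite $p$-group.*

*Proof.* Given a non-inner automorphism $\varphi$, apply Theorem 2 with $q$ a large power of $p$. Then $\varphi$ is non-inner on the finite $p$-group $P=A/D_{q+1}$, and hence on the pro-$p$ completion.

By a theorem of P. Hall [Ha], the automorphisms of a finite $p$-group $P$ that act trivially on $P/[P,P]P^p$ form a $p$-group. So the image of the displayed kernel in each such $\operatorname{Out}(P)$ is a $p$-group. ∎

The *graph product* of groups $G_v$ ($v\in V$) is their free product modulo the relations $[G_u,G_v]=1$ for edges $\{u,v\}$. For the next result we use Green's theorem [Gre] that a graph product of residually finite groups is residually finite.

**Theorem 7** (Ferov [Fe]). *Suppose $\Gamma$ is non-empty and no vertex is adjacent to all the others. If $G$ is a graph product over $\Gamma$ of non-trivial, finitely generated, residually finite groups, then $\operatorname{Out}(G)$ is residually finite.*

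*Proof.* For each $v$, choose a finite generating set $Y_v$ of $G_v$, an element $y_v\in Y_v$, and a homomorphism $f_v\colon G_v\to F_v$ to a finite group with $f_v(y_v)\ne1$. Measure length using $Y=\bigcup Y_v$, and define $G_S$ and $r_S$ as before. Since $G$ is finitely generated, every finite-index subgroup contains a fully invariant one of finite index: intersect all subgroups of at most the given index.

Let $\varphi\in\operatorname{Aut}(G)$ and put $L=\max_{y\in Y}|\varphi(y)|$. By Green's theorem there is a fully invariant finite-index subgroup $N$ containing no non-trivial element of length at most $(4n+1)L+1$.

Fix $v$, and let $X=G/G_{\operatorname{st}(v)}N$, with trivial coset $o$. For $y\in G_v$, let $\delta(y)\in F_v^X$ be the function equal to $f_v(y)$ at $o$ and to $1$ elsewhere. For $y$ in any other vertex group, put $\delta(y)=1$. Since $G_{\operatorname{st}(v)}$ fixes $o$, this extends to a homomorphism

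$$\theta_v\colon G\to F_v^X\rtimes G/N,\qquad a\mapsto(\delta(a),aN).$$

Choose a fully invariant finite-index subgroup $K\le\bigcap_v\ker\theta_v\le N$. It suffices to show that if $\varphi$ is conjugation by some $g$ modulo $K$, then $\varphi$ is inner.

Put $w=\varphi(y_v)$. Then $\theta_v(wg)=\theta_v(gy_v)$, and $w$ fixes $x=go$. Evaluating first coordinates at $x$ gives

$$\delta(w)(x)\cdot\delta(g)(x)=\delta(g)(x)\cdot f_v(y_v),$$

so $\delta(w)(x)\neq1$. As in (3), the function $\delta(w)$ is supported on the points $w_io$, where $w_i$ runs over the prefixes of a shortest word for $w$. Hence $g\in b_vG_{\operatorname{st}(v)}N$ with $|b_v|\le L$.

The proof of Lemma 4 applies unchanged with $G,N$ in place of $A,D_k$. The stars have empty intersection, so $g\in aN$ with $|a|\le2nL$. For each $y\in Y$, the element $\varphi(y)^{-1}aya^{-1}$ lies in $N$ and has length at most $(4n+1)L+1$, so it is trivial. ∎
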